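\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\tr}{\operatorname{\mathbf{tr}}}
\newcommand{\vol}{\operatorname{\mathbf{vol}}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\ric}{\mathbf{Rc}}
\newcommand{\Rm}{\mathbf{Rm}}
\newcommand{\TW}{\overline\nabla}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title[Volume Rigidity of $K$-Contact Manifolds]{A Short Proof of Volume Rigidity for $K$-Contact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short Riemannian proof of P.~W.~Y.~Lee's bound for the volume of a positively curved $K$-contact manifold by the length of a closed Reeb orbit, under a weaker curvature assumption. Equality for all closed orbits characterizes the standard circle bundles over $\mathbb{CP}^n$. Equality for a single orbit characterizes the lens spaces, which corrects the original statement.
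\end{abstract}

\maketitle

\section{Introduction}

By Bishop's theorem, the round sphere has the largest volume among complete manifolds with a given positive lower bound on the Ricci curvature, and it is the only maximizer. Lee \cite{Le} obtained a counterpart for $K$-contact manifolds, in which the volume is compared with the length of a closed Reeb orbit. The purpose of this paper is to give a simpler proof of that result.

The basic model $\cP(k,1)$ is the total space of the Hopf fibration over the complex projective space $\mathcal B(k,1)$ of holomorphic sectional curvature $k^2$, where $k>0$. Let $\zeta=e^{2\pi i/m}$, and let $q=(q_1,\dots,q_n)$ consist of integers prime to the positive integer $m$. We denote by $\cP(k,m;q)$ the lens space obtained by dividing $\cP(k,1)$ by the group generated by
\begin{equation}\label{gen}
(z_0,z_1,\dots,z_n)\mapsto(\zeta z_0,\zeta^{q_1}z_1,\dots,\zeta^{q_n}z_n),
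\end{equation}
and by $C_0$ the image of the circle $z_1=\dots=z_n=0$. The choice $q=(1,\dots,1)$ gives the circle bundles $\cP(k,m)$ of \cite{Le}.

Let $M$ be a $K$-contact manifold with contact form $\eta$, almost complex structure $\cJ$ on $\ker\eta$, and Levi-Civita connection $\nabla$. We write $\overline\Rm$ for the Tanaka-Webster curvature, $\overline\ric$ for its Ricci trace over $\ker\eta$, and $\cN(X)$ for the component of $(\nabla_X\cJ)X$ in $\ker\eta$.

\begin{thm}\label{main}
Let $M$ be a complete connected $K$-contact manifold of dimension $2n+1$. Suppose that every unit vector $X$ in $\ker\eta$ satisfies
\begin{enumerate}
\item $\ip{\overline\Rm(\cJ X,X)X}{\cJ X}-|\cN(X)|^2\geq k^2$,
\item $\overline\ric(X,X)\geq\frac{(n+1)k^2}{2}$.
\end{enumerate}
Let $C$ and $\bar C$ be closed Reeb orbits of $M$ and $\cP(k,1)$. Then
\begin{equation}\label{ineq}
m:=\frac{\len(\bar C)}{\len(C)}\leq\frac{\vol(\cP(k,1))}{\vol(M)}.
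\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item[(a)] Equality holds for $C$ if and only if $m$ is a positive integer and there is an isometric contactomorphism from $M$ to some $\cP(k,m;q)$ which takes $C$ to $C_0$.
\item[(b)] Equality holds for every closed Reeb orbit if and only if $m$ is a positive integer and $M$ is isometrically contactomorphic to $\cP(k,m)$.
\end{enumerate}
\end{thm}

In place of (2), Lee assumes that
\[
\tr_{\{X,\cJ X\}^\perp}\left(Y\mapsto\ip{\overline\Rm(Y,X)X}{Y}\right)-|\cN(X)|^2\geq\frac{(2n-2)k^2}{4}.
\]
Adding this to (1) gives (2), so Theorem \ref{main} covers all the manifolds in \cite[Theorem 1.1]{Le}. Completeness is implicit there.

The rigidity statement of \cite{Le} is that equality in (\ref{ineq}) forces $M$ to be $\cP(k,m)$. If equality is assumed for every closed orbit, this is part (b). \emph{If it is assumed for only one orbit, the statement is false}, and part (a) is the correct replacement. Indeed, the three dimensional lens space $\cP(k,5;2)$ is locally isomorphic to $\cP(k,1)$, so it satisfies Lee's assumptions. For $C=C_0$ both sides of (\ref{ineq}) equal $5$. But its generic Reeb orbit is five times as long as $C_0$, whereas all the orbits of $\cP(k,5)$ have the same length. The construction in \cite[Section 7]{Le} needs the linearized return map of $C$ to be trivial, and on $C_0$ this map has the eigenvalues $\zeta^{q_j-1}$.

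The correction does not affect Lee's symplectic version \cite[Theorem 1.2]{Le}, which also holds under the weaker assumption.

\begin{thm}\label{mains}
Let $N$ be a connected integral symplectic manifold of dimension $2n$ with a compatible almost complex structure $\cJ$ and complete metric. Suppose that (1) and (2) hold for its Riemannian curvature, with $\cN(X)=(\nabla_X\cJ)X$. Then $\vol(N)\leq\vol(\mathcal B(k,1))$, and equality implies that there is an isometric symplectomorphism from $N$ to $\mathcal B(k,1)$.
\end{thm}

As in \cite{Le}, we estimate the volume of a tube around $C$ by the method of Heintze and Karcher \cite{HeKa}, and our inequality (\ref{ric1}) is a frame-free form of one in the proof of \cite[Theorem 5.1]{Le}. The main simplification is to rescale so that the model is the unit sphere, and then to compare Riemannian metrics only. Two scalar differential inequalities give (\ref{ineq}). In the equality case they show that the metric is round on a dense set, and linear algebra recovers the contact structure. This removes the sub-Riemannian Riccati equation, the adapted moving frames, the separate Myers' type theorem, the study of the focal submanifold, the induction on the dimension, and the gluing used in \cite{Le}. No result of \cite{Le} is used.

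For K\"ahler manifolds, volume comparison with $\mathbb{CP}^n$ was proved by Li and Wang \cite{LiWa} under a bisectional curvature bound, and by Ni and Zheng \cite{NiZh} under the analogue of Lee's assumptions. The fact that holomorphic sectional and Ricci curvature bounds together suffice for the Laplacian comparison is due, in the K\"ahler case, to Fan, Xiong, and Yang \cite[Theorem 1.6]{FXY}. Our inequality (\ref{ric2}) is a $K$-contact counterpart of their estimate. For the total volume of a K\"ahler manifold either bound alone is enough \cite{Zh,DaSe}, but those proofs rely on the integrability of $\cJ$.

The paper is organized as follows. Section \ref{scale} translates the assumptions into Riemannian terms, and Section \ref{Hopf} treats the quotients of the model. The volume estimate is proved in Section \ref{orbit} and its equality case in Section \ref{equal}. Section \ref{endproof} completes the proofs of the two theorems.

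\section{$K$-Contact Manifolds and a Change of Scale}\label{scale}

We use the conventions of \cite{Le}; see \cite{Bl} for background. The Reeb field $\xi$ is a unit Killing field, $\eta=\ip{\xi}{\cdot}$, $\cJ\xi=0$, and $\cJ$ is an orthogonal complex structure on $\ker\eta$ with $d\eta(u,w)=\ip{u}{\cJ w}$. Vectors in $\ker\eta$ are called horizontal. Since $\xi$ is Killing, $d\eta(u,w)=2\ip{\nabla_u\xi}{w}$, that is, $\nabla_u\xi=-\frac12\cJ u$. The Tanaka-Webster connection \cite{Ta2} is
\[
\TW_uw=\nabla_uw+\tfrac12\eta(u)\cJ w-\eta(w)\nabla_u\xi+\ip{\nabla_u\xi}{w}\xi .
\]

The Reeb flow preserves the metric and $\cJ$. So $M$ is locally a Riemannian submersion over a space $Q$ of orbits, and $\cJ$ descends to $Q$. For horizontal fields $u$ and $w$, the formula above says that $\TW_uw$ is the horizontal part of $\nabla_uw$ and that $\TW_\xi w=[\xi,w]$. Hence on $\ker\eta$ the connection $\TW$ is the pullback of the Levi-Civita connection $\nabla^Q$. Conditions (1) and (2) are therefore conditions on the curvature of $Q$, with $\cN(X)=(\nabla^Q_X\cJ)X$.

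We now apply a version of Tanno's $D$-homothetic deformation \cite{Ta1}. Multiply the metric on $\ker\eta$ by $k^2/4$, multiply $\eta$ by $k^2/2$, and keep $\cJ$. Declare the new Reeb field $2\xi/k^2$ to be a unit normal of $\ker\eta$. It is still Killing, and the new metric is still complete. Volumes and lengths of orbits are multiplied by constants depending only on $k$ and $n$. So both sides of (\ref{ineq}) are unchanged if $M$ and $\cP(k,1)$ are both rescaled.

\begin{lem}\label{riem}
After this rescaling, $\nabla_u\xi=-\cJ u$ for all $u$, and every horizontal unit vector $X$ satisfies
\begin{equation}\label{bounds}
\ip{\Rm(\cJ X,X)X}{\cJ X}\geq|(\nabla_X\cJ)X|^2,\qquad \ric(X,X)\geq 2n,
\end{equation}
where $\Rm$ and $\ric$ are the Riemann and Ricci tensors of $M$.
\end{lem}

\begin{proof}
We now have $d\eta(u,w)=2\ip{u}{\cJ w}$, which gives $\nabla_u\xi=-\cJ u$. It follows that $\ip{(\nabla_X\cJ)X}{\xi}=-\ip{\cJ X}{\nabla_X\xi}=1$, so
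\[
|(\nabla_X\cJ)X|^2=1+|\cN(X)|^2 .
\]
The metric of $Q$ has been multiplied by $k^2/4$. Writing $K$ for sectional curvature, (1) and (2) become
\[
K^Q(X,\cJ X)\geq4+|\cN(X)|^2,\qquad\ric^Q(X,X)\geq2n+2 .
\]
For orthonormal horizontal vectors $X$ and $W$, O'Neill's formulas \cite{On} read
\[
K(X,W)=K^Q(X,W)-3\ip{\cJ X}{W}^2,\qquad K(X,\xi)=|\nabla_X\xi|^2=1 .
\]
Thus $K(X,\cJ X)=K^Q(X,\cJ X)-3$ and $\ric(X,X)=\ric^Q(X,X)-2$, and (\ref{bounds}) follows.
\end{proof}

\section{On Quotients of the Hopf Fibration}\label{Hopf}

After the rescaling, $\cP(k,1)$ is the round unit sphere $S^{2n+1}\subset\mathbb C^{n+1}$, with $\xi(z)=-iz$ and with $\cJ$ given by multiplication by $i$ on $\ker\eta$. Its Reeb orbits are the unit circles in complex lines, and they have length $2\pi$.

\begin{lem}\label{quot}
Let $\Gamma\subset U(n+1)$ be a finite group acting freely on the sphere, and let $M=\cP(k,1)/\Gamma$. If equality holds in (\ref{ineq}) for an orbit $C$, then $m=|\Gamma|$, and in suitable unitary coordinates $M=\cP(k,m;q)$ and $C=C_0$. If it holds for all orbits, then $M=\cP(k,m)$.
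\end{lem}

\begin{proof}
Choose $\bar C$ above $C$, and let $\Gamma_0\subset\Gamma$ be its stabilizer. Then $C=\bar C/\Gamma_0$, so (\ref{ineq}) reads $|\Gamma_0|\leq|\Gamma|$. Equality means that $\Gamma$ preserves the complex line containing $\bar C$. The action on this line is faithful because the action on $\bar C$ is free. So $\Gamma$ is cyclic of order $m$, with a generator acting on the line by $\zeta$. Diagonalizing this generator gives (\ref{gen}), and freeness makes each $q_j$ prime to $m$. If equality holds for all orbits, then $\Gamma$ preserves every complex line, so it consists of scalars.
\end{proof}

\section{A Comparison Theorem for the Closed Reeb Orbit}\label{orbit}

In this section and the next, $M$ satisfies the assumptions of Theorem \ref{main} and has been rescaled as in Lemma \ref{riem}. The orbit $C$ is a simple closed geodesic, since $\nabla_\xi\xi=0$.

We recall the standard description of polar coordinates around a compact submanifold of a complete manifold \cite{HeKa,Gr}. Let $r$ be the Riemannian distance to $C$, let $U$ be the unit normal bundle of $C$, and let $\psi(t,v)=\exp(tv)$ for $v\in U$. Put
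\[
\rho(v)=\sup\{t\mid r(\psi(t,v))=t\},\qquad D=\{(t,v)\mid 0<t<\rho(v)\}.
\]
Then $D$ is open, and $\psi$ is a diffeomorphism from $D$ onto an open set $\Omega$ whose complement has measure zero. The volume measure pulls back to $\theta(t,v)\,dt\,dv$, where $dv$ has total mass $\len(C)\vol(S^{2n-1})$. The function $\theta/t^{2n-1}$ extends smoothly to $t=0$ with value $1$. On $\Omega$, let $X=\nabla r$, let $S=\nabla X$ be the Hessian of $r$, and let $R=\Rm(\cdot,X)X$. With a prime denoting $\nabla_X$, we have
\begin{equation}\label{riccati}
SX=0,\qquad S'+S^2+R=0,\qquad(\log\theta)'=\tr S .
\end{equation}

\begin{thm}\label{HK}
On $D$ we have $t<\pi/2$ and $\theta\leq\bar\theta:=\cos t\,\sin^{2n-1}t$. Consequently,
\begin{equation}\label{volume}
\vol(M)\leq\frac{\len(C)}{2\pi}\vol(S^{2n+1}).
\end{equation}
\end{thm}

\begin{proof}
We have $\ip{X}{\xi}'=-\ip{X}{\cJ X}=0$, and the geodesics leave $C$ orthogonally. So $\ip{X}{\xi}=0$ on $\Omega$. Put $Y=\cJ X$, so that $\xi,X,Y$ are orthonormal. Differentiating $\ip{X}{\xi}=0$ in an arbitrary direction $u$ gives $\ip{Su}{\xi}=\ip{X}{\cJ u}=-\ip{Y}{u}$. Hence
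\[
S\xi=-Y=\xi' .
\]

We first estimate $a=\ip{SY}{Y}$. The vector $SY-Y'$ has component $a$ along $Y$. Its component along $\xi$ is $\ip{Y}{S\xi}+\ip{Y}{\xi'}=-2$. Since $Y'=(\nabla_X\cJ)X$, the first bound in (\ref{bounds}) says that $\ip{RY}{Y}\geq|Y'|^2$. By (\ref{riccati}),
\begin{equation}\label{ric1}
\begin{split}
a'&=-\ip{RY}{Y}-|SY|^2+2\ip{SY}{Y'}\\
&\leq-|SY-Y'|^2\leq-a^2-4 .
\end{split}
\end{equation}
So $\operatorname{arccot}(a/2)$, which takes values in $(0,\pi)$, has derivative at least $2$ on $(0,\rho(v))$. It is therefore at least $2t$, and
\begin{equation}\label{a}
t<\pi/2,\qquad a\leq2\cot2t .
\end{equation}

Next we compare $S$ with the Hessian of the model. Let $Z=\cos t\,\xi+\sin t\,Y$, and define a symmetric operator $B$ by
\[
BX=0,\qquad BZ=-\tan t\,Z,\qquad B=\cot t\,I\ \text{ on }\{X,Z\}^\perp .
\]
On $X^\perp$ this means $Bu=\cot t\,u-\ip{u}{Z}Z/(\sin t\cos t)$, so
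\[
B\xi=-Y,\qquad BY=-\xi+2\cot2t\,Y .
\]
Since $\tr B=(2n-1)\cot t-\tan t$, we also have
\[
\tr B=(\log\bar\theta)',\qquad(\tr B)'=-|B|^2-2n ,
\]
where $|B|^2=\tr(B^2)$.

The symmetric operator $E=S-B$ vanishes on $X$ and $\xi$, and $\ip{EY}{Y}\leq0$ by (\ref{a}). Therefore
\[
\begin{split}
\tr(BE)&=\cot t\,\tr E-\frac{\ip{EZ}{Z}}{\sin t\cos t}\\
&=\cot t\,\tr E-\tan t\ip{EY}{Y}\geq\cot t\,\tr E .
\end{split}
\]
The trace of the Riccati equation and the second bound in (\ref{bounds}) now give
\[
(\tr E)'\leq|B|^2-|S|^2=-2\tr(BE)-|E|^2\leq-2\cot t\,\tr E-|E|^2 .
\]
In other words,
\begin{equation}\label{ric2}
(\sin^2t\,\tr E)'\leq-\sin^2t\,|E|^2 .
\end{equation}
The function $\theta/\bar\theta$ extends smoothly to $t=0$ with value $1$, so $\tr E=(\log(\theta/\bar\theta))'$ is bounded near $t=0$. Integrating (\ref{ric2}) gives $\tr E\leq0$, and hence $\theta\leq\bar\theta$. Finally,
\[
\vol(M)=\int_U\int_0^{\rho(v)}\theta\,dt\,dv\leq\len(C)\vol(S^{2n-1})\int_0^{\pi/2}\bar\theta\,dt .
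\]
The right side equals that of (\ref{volume}), because $\vol(S^{2n+1})=\frac{\pi}{n}\vol(S^{2n-1})$ and the last integral is $\frac1{2n}$.
\end{proof}

\section{The Equality Case}\label{equal}

\begin{lem}\label{key}
If equality holds in (\ref{volume}), then $M$ has constant sectional curvature $1$.
\end{lem}

\begin{proof}
Equality and continuity give $\theta=\bar\theta$ on $D$. So $\tr E=0$, and (\ref{ric2}) gives $S=B$. In particular $a=2\cot2t$, so equality holds throughout (\ref{ric1}). This means that $SY-Y'=aY-2\xi$. As $SY=BY=aY-\xi$, we get $Y'=\xi$. Together with $\xi'=-Y$, this shows that $Z'=0$.

Thus, in a parallel frame along each radial geodesic, $S$ is diagonal on $X^\perp$ with entries $-\tan t$ and $\cot t$. Both functions solve $f'+f^2+1=0$. By (\ref{riccati}), $R$ is the identity on $X^\perp$.

Take any arc of $C$, parametrized by arc length $s$, and trivialize $U$ over it by parallel transport. This gives coordinates $(t,s,w)$ on the corresponding part of $D$, with $w\in S^{2n-1}$. The derivatives of $\psi$ in $s$ and in a direction $u\in T_wS^{2n-1}$ are Jacobi fields orthogonal to $X$. Their initial values and derivatives are $(\xi,0)$ and $(0,u)$. Since $R=I$ on $X^\perp$, they are $\cos t$ and $\sin t$ times the parallel translates of $\xi$ and $u$, respectively. Hence the metric pulls back to
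\[
dt^2+\cos^2t\,ds^2+\sin^2t\,g_{S^{2n-1}} .
\]
This is the metric of the unit sphere in the coordinates $(e^{is}\cos t,\,w\sin t)$. So the curvature is $1$ on the dense set $\Omega$, and by continuity on all of $M$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{mains}}\label{endproof}

\begin{proof}[Proof of Theorem \ref{main}]
After rescaling, (\ref{ineq}) is exactly (\ref{volume}). Suppose that equality holds for $C$. By Lemma \ref{key} and the Killing-Hopf theorem \cite{Wo}, $M$ is isometric to $S^{2n+1}/\Gamma$ for a finite group $\Gamma\subset O(2n+2)$ acting freely.

The field $\xi$ lifts to a Killing field $z\mapsto Az$ on the sphere, where $A$ is skew-symmetric. Since $|\xi|=1$, the matrix $A$ is also orthogonal, so $A^2=-I$. We may therefore identify $\mathbb R^{2n+2}$ isometrically with $\mathbb C^{n+1}$ so that $A=-i$. The group $\Gamma$ preserves the lifted field, so it commutes with $A$ and lies in $U(n+1)$. The tensors $\eta=\ip{\xi}{\cdot}$ and $\cJ=-\nabla\xi$ are determined by the metric and $\xi$, so they lift to the standard ones. Undoing the rescaling, we obtain $M=\cP(k,1)/\Gamma$ as $K$-contact manifolds. Lemma \ref{quot} now gives the ``only if'' parts of (a) and (b).

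Conversely, the right side of (\ref{ineq}) equals $m$ for $\cP(k,m;q)$, which proves (a). An isometric contactomorphism sends $\xi$ to $\pm\xi$, so it preserves Reeb orbits and their lengths. Every orbit of $\cP(k,m)$ has length $\len(\bar C)/m$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mains}]
Since the symplectic form is integral, it is the curvature of a connection form $\eta$ on a principal circle bundle $M\to N$ \cite{Ko}. With the lifted metric and almost complex structure, $M$ is a complete $K$-contact manifold \cite{Bl}. It satisfies (1) and (2) by Section \ref{scale}. All its Reeb orbits have the same length, and $\vol(M)=\len(C)\vol(N)$. So (\ref{ineq}) says that $\vol(N)\leq\vol(\mathcal B(k,1))$. If equality holds, it holds for all orbits. The preceding proof then identifies $M$ with $\cP(k,m)$, preserving the metric, $\eta$, and $\cJ$. This identification descends to the orbit spaces.
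\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl} D. E. Blair, \emph{Riemannian Geometry of Contact and Symplectic Manifolds}, 2nd ed., Progr. Math. 203, Birkh\"auser, 2010.

\bibitem{DaSe} V. Datar and H. Seshadri, \emph{Volume comparison and rigidity for positive holomorphic sectional curvature}, arXiv:2608.15850.

\bibitem{FXY} J. Fan, Z. Xiong, and X. Yang, \emph{Laplacian comparison theorems on complete K\"ahler manifolds and applications}, arXiv:2510.01548.

\bibitem{Gr} A. Gray, \emph{Tubes}, 2nd ed., Progr. Math. 221, Birkh\"auser, 2004.

\bibitem{HeKa} E. Heintze and H. Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) 11 (1978), 451--470.

\bibitem{Ko} S. Kobayashi, \emph{Principal fibre bundles with the 1-dimensional toroidal group}, T\^ohoku Math. J. (2) 8 (1956), 29--45.

\bibitem{Le} P. W. Y. Lee, \emph{Volume rigidity of principal circle bundles over the complex projective space}, arXiv:1712.03683.

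\bibitem{LiWa} P. Li and J. Wang, \emph{Comparison theorem for K\"ahler manifolds and positivity of spectrum}, J. Differential Geom. 69 (2005), 43--74.

\bibitem{NiZh} L. Ni and F. Zheng, \emph{Comparison and vanishing theorems for K\"ahler manifolds}, arXiv:1802.08732.

\bibitem{On} B. O'Neill, \emph{The fundamental equations of a submersion}, Michigan Math. J. 13 (1966), 459--469.

\bibitem{Ta1} S. Tanno, \emph{The topology of contact Riemannian manifolds}, Illinois J. Math. 12 (1968), 700--717.

\bibitem{Ta2} S. Tanno, \emph{Variational problems on contact Riemannian manifolds}, Trans. Amer. Math. Soc. 314 (1989), 349--379.

\bibitem{Wo} J. A. Wolf, \emph{Spaces of Constant Curvature}, 6th ed., AMS Chelsea, 2011.

\bibitem{Zh} K. Zhang, \emph{On the optimal volume upper bound for K\"ahler manifolds with positive Ricci curvature} (with an appendix by Y. Liu), Int. Math. Res. Not. (2022).

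\end{thebibliography}

\end{document}
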